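\documentclass[oneside,a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
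\newcommand{\fx}{\mathfrak{x}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\half}{\tfrac12}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\renewcommand\arraystretch{1.15}

\title{Cohomogeneity one manifolds with positive Euler characteristic:\\ a proof by roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of the classification of simply connected primitive
cohomogeneity one manifolds of positive Euler characteristic under a classical
simple group. Frank's list of these manifolds turns out to be incomplete, and we
correct it.
\end{abstract}

\section*{Introduction}

An action of a compact Lie group $G$ on a closed manifold $M$ has cohomogeneity
one if some orbit is a hypersurface. It is \emph{primitive} if there is no
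equivariant map $M\to G/L$ with $L$ a proper closed subgroup. Two actions are
\emph{equivalent} if they become equivariantly diffeomorphic after one of them
is composed with an automorphism of $G$.

Alekseevsky and Podest\`a \cite{AP} began the classification of such actions
with $\chi(M)>0$, and Frank \cite{Fr} treated all classical simple groups. His
main theorem says that a simply connected primitive example is a symmetric space
with a linear action, a Grassmannian, one of the flag manifolds
$\Sp(n+1)/\Sp(n-k+1)\U(k)$ and $\SO(n+1)/\SO(n-2k+1)\U(k)$, or an entry of the
tables in his appendix. (We refer to the arXiv version, the only one we have
consulted.) In this form the statement is false.

\begin{prop}\label{prop:counter}
The diagram $1\times\U(1)\subset 1\times\Sp(1),\ \U(2)\subset\Sp(2)$ defines a
simply connected primitive cohomogeneity one manifold with $\chi=4$ that is not
in Frank's list.
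\end{prop}

We therefore prove the theorem under the same hypotheses with a corrected list,
and we add the converse.

\begin{thm}\label{thm:main}
Let a compact classical simple group $G$ act almost effectively, primitively and
with cohomogeneity one on a closed simply connected manifold $M$ with
$\chi(M)>0$. Then the action is equivalent to one of the following.
\begin{itemize}
\item A linear action with a fixed point: $\SU(n)$ on $\Sph^{2n}$ or $\CP^n$;
$\Sp(n)$ on $\Sph^{4n}$ or $\CP^{2n}$; $\SO(2n)$ on $\Sph^{2n}$; $\Spin(7)$ on
$\Sph^8$; $\Spin(9)$ on $\Sph^{16}$ or $\OP^2$.
\item The linear cohomogeneity one action of $\SO(3)$ on $\Sph^4$ or $\CP^2$.
\item An entry of tables \ref{tab:inv}--\ref{tab:special} in appendix \ref{app}.
\end{itemize}
Conversely, all these actions satisfy the hypotheses.
\end{thm}

The proof in \cite{Fr} goes through more than fifty types of singular isotropy
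groups, and determines subgroups, embeddings and normalizers for each. Here the
isotropy groups are never enumerated. A maximal torus of the principal isotropy
group is the kernel of a single weight $\lambda$. The requirement that a normal
sphere be a sphere becomes the condition $\pair\lambda\alpha=1$, and primitivity
becomes the condition that certain roots generate the root lattice. What remains
is to fit two blocks of roots together, which is done for all classical groups
at once. The spin groups need no separate treatment.

Several ingredients have been used before. The use of primitivity in lemma
\ref{lem:prim} follows Grove, Wilking and Ziller \cite{GWZ}, and a form of it is
also basic in \cite{Fr}. Restricting roots to the maximal torus of a subgroup of
corank one is B\'erard-Bergery's method \cite{BB}; see also \cite{WZ}. The weight
$\lambda$ appears in the work of Goertsches, Loiudice and Russo \cite{GLR}. Knop
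and Paulus \cite{KP} classify (quasi-)Hamiltonian manifolds of cohomogeneity one
by a related matching of two local models. We claim no novelty for individual
manifolds. For instance, rows 5 and 7 with $c=-\half$ and row 10 with $c=0$ are
Pasquier's horospherical varieties \cite{Pa}. The last of these is the odd
symplectic Grassmannian. Its diagram occurs in \cite{Fr}, but is identified there
with $\Sp(n+1)/\Sp(n-k+1)\U(k)$, whose dimension is larger by $2k$.

Section \ref{sec:prelim} fixes notation and section \ref{sec:counter} proves
proposition \ref{prop:counter}. Section \ref{sec:proc} splits the classification
into five cases, which are settled in sections
\ref{sec:inv}--\ref{sec:spin}. The converse is checked in section
\ref{sec:conv}. No result of \cite{Fr} is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Group diagrams}

Lifting the action, we take $G$ simply connected. The manifold $M$ is determined
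by its diagram $H\subset K_-,K_+\subset G$. Here $K_\pm$ acts linearly on its
slice, with unit sphere $K_\pm/H=\Sph^{l_\pm}$ and $l_\pm\ge1$. Every such
diagram defines a manifold. We use the following standard facts; see
\cite[Section 1]{GWZ} and \cite{AP}.
\begin{itemize}
\item Switching $K_\pm$, applying an automorphism of $G$, and conjugating one of
$K_\pm$ by an element of $N(H)_0$ give equivalent manifolds. The action is
primitive if and only if no diagram so obtained has $K_+$ and $K_-$ in a common
proper closed subgroup.
\item By van Kampen's theorem, $M$ is simply connected if and only if $H$ is
generated by $H\cap(K_+)_0$ and $H\cap(K_-)_0$. So $K_\pm$ is connected if
$l_\mp\ge2$, and all three groups are connected if both $l_\pm\ge2$.
\item $\chi(M)=\chi(G/K_+)+\chi(G/K_-)-\chi(G/H)$.
\end{itemize}
As $\chi(M)>0$, the dimension of $M$ is even and one of $K_\pm$, say $K_+$, has
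maximal rank. Then $l_+$ is odd and $H$ has corank one. Fix a maximal torus
$S\subset H_0$. If $l_-$ is odd then $K_-$ has maximal rank, and otherwise $S$ is
a maximal torus of $K_-$.

\subsection{Primitivity}

Fix an invariant inner product on $\fg$. Let $\fp_\pm$ be the orthogonal
complement of $\fh$ in $\fk_\pm$, and let $\fn_\pm$ be the subalgebra it
generates. This is an ideal of $\fk_\pm$. The complementary ideal is the kernel
of the slice representation and lies in $\fh$. Let $\fx_\pm$ be the semisimple
part of $\fh\cap\fn_\pm$.

\begin{lem}\label{lem:prim}
The algebras $\fn_+$ and $\fn_-$ generate $\fg$. For either sign, a simple ideal
of $\fh$ is an ideal of $\fx_\pm$ or commutes with $\fn_\pm$. Moreover
$\fh=\fs+\fx_++\fx_-$.
\end{lem}
\begin{proof}
The subalgebra generated by $\fn_+$ and $\fn_-$ is normalized by $H$ and by
$\exp\fn_\pm$, hence by $K_\pm$. By primitivity it is an ideal, so it is $\fg$.
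The second claim follows from the splitting of $\fk_\pm$ above. A simple ideal of
$\fh$ commuting with both $\fn_\pm$ would be central in $\fg$, which gives the
third.
\end{proof}

Let $V$ be the standard real, complex or quaternionic representation of $G$, and
let $R$ be the root system of a maximal torus. In every diagram of $M$, the lemma
gives:
\begin{itemize}
\item[(P1)] No proper nonzero subspace of $V$ is invariant under both $\fn_\pm$.
\item[(P2)] The roots in whose root spaces $\fn_+$ or $\fn_-$ has a nonzero
component generate the root lattice.
\end{itemize}
For (P2), note that the roots in a sublattice define a subalgebra.

\subsection{The slices}

We drop the sign $\pm$. By the classification of transitive actions on spheres
\cite{MS,Bo}, the pair $(\fn,\fx)$ is one of the following, where $m\ge2$. We
call $K$ \emph{complex}, \emph{real} or \emph{even} accordingly.
\begin{center}
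\begin{tabular}{ll}
complex:& $(\fu(1),0)$, \ $(\su(m)\text{ or }\fu(m),\su(m-1))$, \
 $(\spp(m)\text{ or }\spp(m)+\fu(1),\spp(m-1))$;\\
real:& $(\so(2m),\so(2m-1))$, \ $(\spp(m)+\spp(1),\spp(m-1)+\spp(1))$,\\
 & $(\spin(7),\fg_2)$, \ $(\spin(9),\spin(7))$;\\
even:& $(\su(2),0)$, \ $(\so(2m+1),\so(2m))$, \ $(\fg_2,\su(3))$.
\end{tabular}
\end{center}
The even ones are those with $l$ even. For them the weights of $S$ on $\fp^\C$
are the short roots of $\fn$ (both roots for $\su(2)$). They are not roots of
$\fh$, and up to sign they form one orbit of the Weyl group of $H_0$.

Let $l$ be odd, and let $v$ be a unit vector of the slice with isotropy group
$H$. By transitivity, $v$ lies in a weight plane of some maximal torus
$T\subset K$. Conjugating by $H_0$, we may assume $S\subset T$. Let $\lambda$ be
the primitive weight of $T$ vanishing on $\fs$; it is defined up to sign. We
identify $\ft$ with its dual, so that $\fs=\lambda^\perp$. Let $Y\subset R$ be the
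root system of $\fn$. The list shows:
\begin{itemize}
\item[(S1)] If $l\ge3$, then $\pair\lambda\alpha\in\{0,\pm1\}$ for all
$\alpha\in Y$, the value $1$ occurs, and the plane of $v$ has weights
$\pm\lambda$.
\item[(S2)] If $K$ is complex, then $T$ normalizes $\fh$, and $\fx$ has root
system $X=Y\cap\lambda^\perp$. Either $l=1$, $Y=\emptyset$ and $\fn=\R\lambda$,
or $Y$ is irreducible of type $A$ or $C$ and $\pm\lambda$ restricts to a weight
of its standard representation.
\item[(S3)] If $K$ is real, then $2\lambda=\gamma-\delta$ for strongly orthogonal
roots $\gamma,\delta\in Y$, and every component of $Y$ contains one of them. The
algebra $\fh$ meets $\su(2)_\gamma+\su(2)_\delta$ in a diagonal $\su(2)$, so $T$
does not normalize $\fh$.
\end{itemize}
Strongly orthogonal means $\gamma\pm\delta\notin R\cup\{0\}$. In the standard
coordinates of $\fn$, the pairs in (S3) are $\pm\epsilon_1+\epsilon_2$; then
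$2\epsilon_1$ and a root of $\spp(1)$; then $\epsilon_1+\epsilon_2,-\epsilon_3$;
and $\epsilon_1+\epsilon_2,-\epsilon_3-\epsilon_4$.

The centralizer $Z$ of $S$ in $G$ equals $T$ unless $\lambda$ is parallel to a
root $\alpha$. In that case $Z=T\cdot\SU(2)_\alpha$.

\subsection{Blocks of roots}

Unless stated otherwise, $G$ is $\SU(n)$ with $n\ge3$, $\Spin(2n+1)$ with
$n\ge3$, $\Sp(n)$ with $n\ge2$, or $\Spin(2n)$ with $n\ge4$. We use the usual
orthonormal coordinates $e_1,\dots,e_n$, with the weights of $\SU(n)$ taken
modulo $(1,\dots,1)$. The \emph{support} of a set of roots consists of the
indices occurring in it. For a set $J$ of indices and distinct $i,j\in J$ put
\[
A(J)=\{e_i-e_j\},\quad D(J)=\{\pm e_i\pm e_j\},\quad
B(J)=D(J)\cup\{\pm e_i\},\quad C(J)=D(J)\cup\{\pm2e_i\}.
\]
Up to sign changes of the $e_i$, every irreducible closed subsystem of $R$ is one
of these \emph{blocks}.

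Table \ref{tab:pairs} lists the pairs of roots $\gamma\ne\pm\delta$ whose
difference is not a root, up to order and automorphisms of $R$. It is obtained by
noting whether the two supports are equal, overlapping or disjoint. The vector
$\mu$ is the common projection of $\gamma$ and $\delta$ to
$(\gamma-\delta)^\perp$.

\begin{table}[ht]\centering
\caption{Pairs of roots whose difference is not a root}\label{tab:pairs}
\begin{tabular}{|c|c|c|c|c|c|}\hline
Pair&Type of $R$&$\gamma$&$\delta$&$\gamma-\delta$&$|\mu|^2$\\\hline
O&$B,D$&$e_1+e_2$&$-e_1+e_2$&$(2,0)$&\\
Q&$C$&$2e_1$&$-2e_2$&$(2,2)$&\\
1&any&$e_1-e_2$&$e_2-e_3$&$(1,-2,1)$&$1/2$\\
2&$B$&$e_1+e_2$&$-e_1$&$(2,1)$&$1/5$\\
3&$C$&$e_1+e_2$&$-2e_1$&$(3,1)$&$2/5$\\
4&$B$&$e_1+e_2$&$-e_3$&$(1,1,1)$&$2/3$\\
5&$C$&$e_1+e_2$&$-2e_3$&$(1,1,2)$&$4/3$\\
6&any&$e_1-e_3$&$e_4-e_2$&$(1,1,-1,-1)$&$1$\\\hline
\end{tabular}
\end{table}

\section{Proof of proposition \ref{prop:counter}}\label{sec:counter}

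Here $K_-/H=\Sph^2$, $K_+/H=\Sph^3$ and all groups are connected. So $M$ is
simply connected, $\dim M=10$ and $\chi(M)=\chi(\Sp(2)/\U(2))=4$. The group
$N(H)_0=\Sp(1)\times\U(1)$ normalizes $K_-$, and $\fu(2)$ is a maximal subalgebra
not containing $\fk_-$. Hence $M$ is primitive.

An isometric cohomogeneity one action on a Riemannian product is transitive on
one factor, so it is not primitive. The irreducible simply connected symmetric
spaces of dimension $10$ with $\chi>0$ are $\Sph^{10}$, $\CP^5$ and
$\Gr_2^+(\R^7)$, with $\chi=2,6,6$. A flag manifold of dimension $10$ is K\"ahler
without odd cohomology, so it has $\chi\ge6$. Finally, Frank's appendix has just
one $\Sp(2)$-diagram with $\dim H=1$ and $K_-$ of rank one, and there $K_-$ acts
irreducibly on $\HH^2$. \qed

\section{The general procedure}\label{sec:proc}

We first dispose of $G=\SU(2)$, where $H$ is finite. If some $K_\pm=G$, then
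$H=1$ and we get $\Sph^4$ or $\CP^2$ with a fixed point. Otherwise $\fk_\pm$ are
two $H$-invariant axes in $\R^3$. By primitivity they are distinct and $H$ is not
central. As $H$ is generated by rotations about them, the axes are perpendicular
and $H$ is $\Z_4$ or the quaternion group. These are the actions of $\SO(3)$ on
$\CP^2$ and $\Sph^4$.

From now on $G$ has rank at least two. Then $\fh\neq0$, and $l_+=l_-=1$ is
impossible, because both $\fn_\pm$ would centralize $\fh$. Let $T$ be the torus
chosen for $K_+$.

If $K_+$ is complex and $K_-$ is even, we call $K_-$ \emph{folded} when $T$ does
not normalize $\fn_-$. If it is not folded, the roots of $\fn_-$ form a block $Y$.
This block is orthogonal to $\lambda$, since its coroots lie in $\fs$. Comparing
the blocks with (S2) and with the list of even slices gives table
\ref{tab:blocks}, which is also valid for $\Spin(5)$ and $\Spin(6)$.

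\begin{table}[ht]\centering
\caption{Complex slices with $l\ge3$, and even slices that are not folded}\label{tab:blocks}
\begin{tabular}{|c|l|l|l|}\hline
Type&$Y$&$X$&$\lambda$ on the support of $Y$\\\hline
a&$A(\{o\}\cup J)$, $J\ne\emptyset$&$A(J)$&$(c\pm1,c,\dots,c)$\\
c&$C(\{o\}\cup J)$&$C(J)$&$(\pm1,0,\dots,0)$\\
b$_1$&$B(\{o\})$&$\emptyset$&$\pm\half$\\
b$_2$&$B(J)$, $|J|=2$&$A(J)$&$(\half,\half)$\\
d$_3$&$D(J)$, $|J|=3$&$A(J)$&$(\half,\half,\half)$\\\hline
a$'$&$A(J)$, $|J|=2$&$\emptyset$&$(c,c)$\\
b$'$&$B(J)$&$D(J)$&$0$\\
c$'$&$C(J)$, $|J|\le2$&the long roots if $|J|=2$, else $\emptyset$&$0$\\\hline
\end{tabular}
\end{table}

\begin{lem}\label{lem:torus}
If both $K_\pm$ are complex, we may assume that their tori $T$ and $T_-$ agree.
\end{lem}
\begin{proof}
If $H$ is connected, $T$ and $T_-$ are maximal tori of $N(H)_0$ and so are
conjugate there. Otherwise we may assume $l_+=1$, so that $H=H_0C$ with
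$C\subset\exp\fn_+\subset T$. If $T\subset K_-$ then $\fk_+\subset\fk_-$, so
$K_-=G$ and $H$ is connected after all. Thus $T\not\subset K_-$.

The group $Z=T\cdot\SU(2)_\alpha$ is now generated by $T$ and $T_-$, so it
normalizes $H_0$. With respect to $T_-$, the root $\alpha$ parallel to $\lambda$
is not in $Y_-$. An element of $C$ normalizes $T_-=(K_-\cap Z)_0$ and acts on it
trivially or by the reflection in $\alpha$. In the second case this reflection
preserves $Y_-$, so $\alpha$ lies in the span of $Y_-$. But by table
\ref{tab:blocks}, a root that is parallel to $\lambda$ and lies in the span of a
complex $Y$ belongs to $Y$. Hence $C$ commutes with $T$ and $T_-$. So
$Z\subset N(H)_0$, and we can conjugate $T_-$ to $T$.
\end{proof}

Two weights will be treated by linear algebra. We call them \emph{special}:
\[
\text{(O)}\quad G=\Spin(N),\ N\ge5,\ \lambda=e_1;\qquad\qquad
\text{(Q)}\quad G=\Sp(n),\ \lambda=e_1+e_2 .
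\]
Through the exceptional isomorphisms and triality, (O) includes (Q) for $n=2$,
and it includes the direction of pair 6 for $\SU(4)$ and $\Spin(8)$.

\begin{lem}\label{lem:string}
Let $K_-$ be even and let $\lambda$ be parallel to a root $\alpha$. A weight space
of $S$ in $\fg^\C$ on which $\SU(2)_\alpha$ acts by its standard representation
meets $\fp_-^\C$ trivially.
\end{lem}
\begin{proof}
For $E\ne0$ in this space, $\langle[A,E],E\rangle\ne0$ for some
$A\in\su(2)_\alpha$. So $[E,\bar E]$ is not orthogonal to $\su(2)_\alpha$. If $E$
were in $\fp_-^\C$, then $[E,\bar E]$ would lie in $\fs^\C$, which is orthogonal
to $\su(2)_\alpha$.
\end{proof}

\begin{lem}\label{lem:fold}
Suppose $\lambda$ is not special.
\begin{enumerate}
\item If $K_-$ is folded, then $\fp_-^\C$ has a weight vector
$E=aE_\gamma+bE_\delta$ with $ab\neq0$, where $(\gamma,\delta)$ is one of the
pairs 1--6 and $\lambda$ is parallel to $\gamma-\delta$.
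\item If $K_+$ is real, then $G$ is $\Spin(7)$ or $\Spin(9)$ and
$\lambda=(\half,\dots,\half)$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Some weight vector $E$ of $\fp_-^\C$ is not a root vector. The roots occurring
in it lie on a line parallel to $\lambda$ that misses $0$. The weight $\lambda$ is
not parallel to a short root of $B_n$ or $C_n$, since it is not special. It is
not parallel to any other root either: the line would be a string of length two,
against lemma \ref{lem:string}. So no two roots on the line differ by a root, and
no two make an acute angle. Hence there are exactly two, and table
\ref{tab:pairs} applies.

2. By (S3), $(\gamma-\delta)/2$ is a weight. In table \ref{tab:pairs} this
happens, apart from the special weights, only for pair 4 in $B_3$ and pair 6 in
$B_4$.
\end{proof}

After switching $K_\pm$ if necessary, we are in one of five cases.
\begin{itemize}
\item $K_+$ is complex, and $K_-$ is complex or even but not folded (section
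\ref{sec:inv}).
\item $K_-$ is folded and $\lambda$ is not special (section \ref{sec:fold}).
\item $K_+$ is real or $K_-$ is folded, and $\lambda$ is (O) (section
\ref{sec:O}).
\item The same, with $\lambda$ as in (Q) and $n\ge3$ (section \ref{sec:Q}).
\item $K_+$ is real, as in lemma \ref{lem:fold}.2 (section \ref{sec:spin}).
\end{itemize}
In the first two cases $\fh$ is $T$-invariant. By lemma \ref{lem:prim}, each
component of $X_\pm$ is then either \emph{shared}, meaning that it is also a
component of $X_\mp$, or strongly orthogonal to all roots occurring in $\fn_\mp$.

\section{Both isotropy algebras are $T$-invariant}\label{sec:inv}

This case leads to table \ref{tab:inv} and to actions with a fixed point.

If $l_+=1$, then $K_-$ is not even, since $Y_-\perp\lambda$ would contradict
(P2). So $\fk_+=\fh+\ft\subset\fk_-$. Then $K_-=G$ is $\SU(n)$ or $\Sp(n)$, and
$M$ is $\CP^n$ or $\CP^{2n}$. The case $l_-=1$ is symmetric. We may now assume
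that all groups are connected, so that $\lambda,Y_+,Y_-$ determine the diagram.
By (P2), the two supports cover all indices.

Some configurations will be marked $(*)$. In each of them $\lambda$ is parallel
to a root $\alpha$ that is strongly orthogonal to the roots of $H$, and the
reflection in $\alpha$ takes $Y_-$ to $Y_+\neq R$. Since
$\SU(2)_\alpha\subset N(H)_0$, these are not primitive.

\subsection{No component is shared}

We claim that no index of $X_\pm$ occurs in $Y_\mp$. By table \ref{tab:blocks}, a
root can be strongly orthogonal to $X_\pm$ and involve one of its indices only if
$X_\pm=A(\{i,j\})$, the root is $\pm(e_i+e_j)$, and $R$ has type $B$ or $D$. Then
$Y_\mp=\{\pm(e_i+e_j)\}$ by irreducibility. So $Y_+\cup Y_-$ involves two
indices, or three indices and no short root. This contradicts (P2) and proves the
claim. The supports therefore have at most two indices in common.

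\emph{No common index.} By (P1) both are $B$-blocks. As $Y_+$ is complex,
$\lambda$ is half-integral, so both have type b$_1$ or b$_2$. This is row 8.

\emph{Two common indices.} Then $G=\Sp(2)$ and $Y_\pm$ are the two short root
pairs. Since $\lambda_1-\lambda_2$ and $\lambda_1+\lambda_2$ have the same parity,
both slices are complex and $\lambda=\pm e_i$ $(*)$.

\emph{One common index.} Call it $o$. Pairing b$_1$ with b$_1$, a$'$ or b$'$
covers too few indices, and c and c$'$ disagree on $\lambda_o$. Two $A$-blocks
meeting in one index generate an $A$-block, which forces $G=\SU(n)$. In the
remaining combinations $\lambda$ is read off from table \ref{tab:blocks}:
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}\hline
Types&a, a&a, a$'$&a, b$_1$&a, b$'$&c, c&a, c&a, c$'$\\\hline
Rows&1, 2&4&5&6&9&10&11\\\hline
\end{tabular}
\end{center}
Row 2 with $n=3$ is $(*)$. The only other combination is c, a$'$. There $\lambda$
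is as in (Q), and lemma \ref{lem:Q} below shows that it is not primitive.

\subsection{A component is shared}

The shared component is $X_+$, which is irreducible. Let $J$ be its support.

Suppose $Y_+$ has type c. If $Y_-$ has type c$'$, the second component of $X_-$
is orthogonal to $Y_+$. So $n=3$, and we get row 13. Otherwise $Y_-$ has type c
with the same $J$. If $o_+=o_-$ then $K_\pm=G$ and $M=\Sph^{4n}$. If not, then
$\lambda=e_{o_+}\pm e_{o_-}$ $(*)$.

Now suppose $X_+=A(J)$. If $Y_-$ were even, we would have $X_-=D(J)$ with
$|J|=2$, and its second component would not be orthogonal to $Y_+$. So both
blocks have type a, b$_2$ or d$_3$, with the same $J$. By (P2) one of them has
type a. The combination a, b$_2$ is row 7. The combination a, d$_3$ forces
$G=\Spin(8)$, where triality turns it into a, a. For a, a there are three
possibilities.
\begin{itemize}
\item $o_+\ne o_-$. Then $G=\SU(n)$ and $\lambda=e_{o_+}\pm e_{o_-}$. The plus
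sign is row 3 and the minus sign is $(*)$.
\item $Y_+=Y_-$. Then $K_\pm=G=\SU(n)$ and $M=\Sph^{2n}$.
\item $Y_-$ arises from $Y_+$ by changing the sign of $e_o$. Then $R$ has type
$C$ or $D$, and $|\lambda_o-c|=|\lambda_o+c|=1$. If $\lambda_o=0$ we get rows 12
and 15. If $c=0$ we get row 14 in type $D$ and $(*)$ in type $C$.
\end{itemize}

\section{Folded slices}\label{sec:fold}

This case leads to table \ref{tab:fold}. Take $E=aE_\gamma+bE_\delta$ from lemma
\ref{lem:fold}. Let $I$ be the support of $\{\gamma,\delta\}$; it is also the set
where $\lambda$ is nonzero. The algebra $\fn_-$ is generated by $E$, $\bar E$ and
$\fx_-$. The condition $[E,\bar E]\in\fs^\C$ fixes $|a/b|$, and conjugation by $T$
changes the argument of $a/b$ at will. So $\gamma,\delta,X_-$ and $Y_+$ determine
the Lie algebras of the diagram. By (P2) they generate the root lattice.

\subsection{The case $X_-\ne\emptyset$}

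The weight $\mu$ of $E$ is a short root of $\fn_-$. So $X_-$ is generated by its
roots $\beta$ with $\pair\gamma\beta=\pair\delta\beta=1$. For $\so(2m+1)$ there
are $2m-2$ of these, with $|\beta|^2=2|\mu|^2$, and they come in pairs with sum
$2\mu$. For $\fg_2$ there are two, with $|\beta|^2=3|\mu|^2$. A short root of
$B_n$ cannot be such a $\beta$, by parity, and the long roots of $C_n$ contain no
$A_2$. The last column of table \ref{tab:pairs} leaves $\fg_2$ with pair 4 and
$\so(2m+1)$ with pair 6.

For pair 4 the roots $\beta$ are $e_1-e_3$ and $e_2-e_3$. For pair 6 the
candidates are $e_1-e_2,\ e_4-e_3$ and $e_1+e_4,\ -e_2-e_3$. The reflection in
$e_2+e_4$ exchanges these two couples and fixes $\gamma$ and $\delta$. So we have
one of:
\begin{center}
\begin{tabular}{lll}
$\fn_-=\fg_2$,&pair 4,&$X_-=A(\{1,2,3\})$;\\
$\fn_-=\so(5)$,&pair 6,&$X_-=A(\{1,2\})\cup A(\{3,4\})$;\\
$\fn_-=\so(7)$,&pair 6,&$X_-$ the $A$-block on $e_1,e_2,-e_3,-e_4$.
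\end{tabular}
\end{center}
In the last case the root $e_1+e_3\in X_-$ is orthogonal to $\mu$, so its root
space commutes with $E$. This rules out type $C$.

Suppose no component is shared. If $Y_+=\emptyset$, then (P2) leaves only
$\fg_2\subset\so(7)$, row 33, because $\lambda$ is not special. Otherwise $Y_+$ is
orthogonal to $X_-$ and contains a root $\alpha$ with $\pair\lambda\alpha=1$. This
requires $\fn_-=\so(5)$, $\alpha=e_1+e_2$ or $-e_3-e_4$, and $\lambda$
half-integral. So $G=\Spin(9)$. But no short root is orthogonal to $X_-$,
contrary to (P2).

Suppose $X_+$ is shared. If $Y_+$ has type a, then $o\notin I$, since $Y_+$ is
orthogonal to any other component of $X_-$. So $n=|I|+1$, and the lattice
generated has type $B_4$, $A_4$ or $D_5$ respectively. These are rows 27, 28 and
30. The types d$_3$ and b$_2$ make $\lambda$ half-integral, so $n=|I|$. They give
rows 26 and 29.

\subsection{The case $X_-=\emptyset$}

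Now $\fn_-=\su(2)$. For the pairs 4--6, the subspaces $V_\gamma=\su(2)_\gamma V$
and $V_\delta=\su(2)_\delta V$ are $\fn_-$-invariant. By (P1), neither is
$\fn_+$-invariant. If $Y_+=\emptyset$, then $\gamma$ and $\delta$ generate the
root lattice, which gives rows 31 and 32. Otherwise $|\lambda_i|$ is constant on
the support of $X_+$, so this support lies inside or outside $I$. Also $Y_+$
involves an index of $I$. This leaves three possibilities.

\emph{$X_+$ is nonempty and supported in $I$.} Its roots are strongly orthogonal
to $\gamma$ and $\delta$. The only such roots are $\pm(e_1-e_2)$ for pair 4, and
$\pm(e_1+e_3)$, $\pm(e_2+e_4)$ for pair 6 in types $B$ and $D$. So we may assume
that $X_+$ has the same support as $\gamma$. As $V_\delta$ is not invariant,
$Y_+$ is supported in $I$, and $n=|I|$. For pair 6 this means $G=\Spin(9)$. There
type a has no short root and type b$_2$ preserves $V_\delta$, so both are
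excluded. For pair 4, type b$_2$ is in row 24 and type a is row 25.

\emph{$Y_+$ involves exactly one index $i\in I$.} If it has type b$_1$, then
$\lambda$ is half-integral, so $n=|I|$ and the pair is 4 or 6. Since neither
$V_\gamma$ nor $V_\delta$ is invariant, the pair is 4 and $i\in\{1,2\}$. This is
in row 24. If it has type a or c, the same reason restricts us to the pairs 1--3.
Then $\lambda=\gamma-\delta$ and $|\lambda_i|=1$. So $i$ is the last index of $I$,
after exchanging the indices $1$ and $3$ of pair 1 if necessary. Pair 1 with type
a generates an $A$-block and forces $G=\SU(n)$. We obtain rows 16--20.

\emph{$Y_+=\{\pm\alpha\}$, where $\alpha$ involves two indices of $I$.} Then
$n=|I|$. For $\Spin(7)$ with pair 1, and for $\Spin(9)$, no short root occurs.
For $\Sp(2)$ and $\Sp(4)$ all entries of $\lambda$ are odd, so
$\pair\lambda\alpha$ is even. There remain $\SU(3)$ and $\Sp(3)$ with pair 1,
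$\Sp(3)$ with pair 5, and $\Spin(7)$ with pair 4. We need $\pair\lambda\alpha=1$,
and in the last two cases $\alpha$ must involve the index $3$. This determines
$\alpha$ up to exchanging the indices $1,3$ (pair 1) or $1,2$ (pairs 4 and 5).
The results are rows 21, 22, 23 and the last entry of row 24.

\subsection{Components}

The groups are connected except possibly in rows 31--33, where $l_+=1$. There
$K_+$ is connected, $H$ is the kernel of its character $k\lambda$ for some
$k\geq1$, and $K_-=(K_-)_0H$. The group $H$ normalizes $\fn_-$ exactly when
$\gamma-\delta$ is trivial on $H\cap T$. Since $\gamma-\delta$ is $3\lambda$,
$\lambda$ and $2\lambda$ in the three rows, $k$ divides $3$, $1$ and $2$
respectively. For $k>1$, the group $H$ is the product of $H_0$ with the center of
$G$.

\section{$G=\Spin(N)$, $\lambda=e_1$}\label{sec:O}

Here $K_+$ is real or $K_-$ is folded, and the outcome is $\Sph^N$ or one of rows
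34--36. The torus $S$ is a maximal torus of $\Spin(N-2)$, acting on $V=\R^N$. We
claim that each $\fn_\pm$ acts on a subspace $W=W'\oplus F$, with $F\subset V^S$,
in one of two ways:
\[
\begin{array}{llll}
\fn=\so(W),&\fh\cap\fn=\so(W'),&\dim F=1,&\dim W'\ge2;\\
\fn=\fu(W),&\fh\cap\fn=\fu(W'),&\dim F=2.&
\end{array}
\]
In either case the kernel of the slice representation acts trivially on $W$. So
$F\subset V^\fh$, and $W'$ is contained in or orthogonal to any given
$\fh$-invariant subspace.

A complex slice has $l=1$ or type a, so it is of the second kind. For a real
slice, $Y$ contains $e_1\pm e_j$ for some $j$ by (S3), but not $e_1$ by (S1). So
$Y$ is a $D$-block, the slice representation is $W$, and we have the first kind.

Let $K_-$ be even. The short roots of $\fn_-$ have equal length. So they all have
the form $\pm e_j$, or they all have the form $\pm e_i\pm e_j$, with $i,j\ge2$. In
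the first case $\fn_-=\so(2m+1)$ with $m\ge1$. Its weights on $V$ are those of the
standard representation plus a trivial one, so we have the first kind. In the
second case $\fn_-$ is $T$-invariant, so $K_+$ is real, and $U=\fn_-V$ is
orthogonal to $V^S$. As $W_+'$ has odd dimension, it meets $V^S$. Hence
$W_+\perp U$, contrary to (P1). This proves the claim.

At least one slice is of the first kind. Relabel the slices $1,2$ so that
$\fn_1=\so(W_1)$. By (P1) we have $V=W_1+W_2$, and so $V^\fh=F_1+F_2$. We show
that $V^\fh=F_2$. If $H$ acts trivially on $V^\fh$, then an element of
$\SO(V^\fh)\subset N(H)_0$ moves $F_1$ into $F_2$, and (P1) for the new diagram
gives $V^\fh=F_2$. Otherwise $l_2=1$ and $W_2=F_2$, and $H$ contains a nontrivial
rotation of $F_2$. This rotation preserves the line $F_1=W_1\cap V^\fh$. So
$F_1\subset F_2$ or $F_1\perp F_2$, and (P1) excludes the latter.

If $W_1'=W_2'$, then $V=W_2$. The second kind would require
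$\fu(W_2')=\so(W_2')$, that is, $N=4$. So $K_\pm=G$ and $M=\Sph^N$, with $N$ even.
Otherwise $V=W_1'\oplus W_2'\oplus F_2$ is an orthogonal sum, and the dimensions
determine the Lie algebras up to conjugation in $\mathsf{O}(N)$. These are rows 34
and 35. If $l_2=1$, then $H$ preserves $F_1$ and acts on $F_2$ by $\pm1$. The
nontrivial choice is row 36.

\section{$G=\Sp(n)$, $\lambda=e_1+e_2$}\label{sec:Q}

We show that only rows 37 and 38 arise. Write $V=V_0\oplus V_1$, where $V_0=\HH^2$
belongs to the indices $1,2$, and put $\mu=e_1-e_2$. The nonzero weights of $S$ on
$\fg^\C$ are $\pm\mu$, the roots of $\spp(V_1)$, and the weights of
$\mathrm{Hom}(V_0,V_1)$. Suppose $K_-$ is even. Then lemma \ref{lem:string}
excludes the last kind from $\fp_-$. The Weyl group of $H_0$ preserves $V_0$, so
\begin{equation}\label{eq:Q}
\fn_-\subset\spp(V_1),\qquad\text{or}\qquad
\fn_-=\su(2)\subset\spp(V_0)\text{ with roots }\pm\mu .
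\end{equation}
If $K_-$ is folded, the second alternative holds. If also $l_+=1$, then $V_1\ne0$
is invariant, contrary to (P1). The other folded cases, and the combination
c, a$'$ of section \ref{sec:inv}, are excluded by the following lemma.

\begin{lem}\label{lem:Q}
Let $n\ge2$. If $K_+$ is complex with $l_+\geq3$, the second alternative in
\eqref{eq:Q} is impossible.
\end{lem}
\begin{proof}
Since $\mu$ is not a root of $H$, the connected group $H$ acts on $V_0$ through
$S$. So $Z\subset N(H)_0$. By table \ref{tab:blocks}, $Y_+$ involves only one of
the indices $1,2$, so $\fn_+$ preserves a coordinate line $L\subset V_0$. By its
weights, $V_0$ is the sum of two standard representations of $\fn_-$. So $\fn_-$
preserves an $S$-invariant quaternionic line $L'\subset V_0$. Such lines
correspond to complex lines in a two-dimensional weight space, and $Z$ permutes
them transitively. Moving $L'$ to $L$ contradicts (P1).
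\end{proof}

Now let $K_+$ be real and $n\ge3$. By (S3) we may assume
$Y_+=C(\{1\})\cup C(\{2\}\cup J)$. Then $\fn_+$ preserves the first coordinate
line $L$, and $\fh$ acts on $V_0$ through the diagonal $\Delta\spp(1)$, with roots
$\pm\mu$. The centralizer of $\Delta\spp(1)$ in $\Sp(V_0)$ is $\mathsf{O}(2)$, and
$\SO(2)$ is transitive on the $\Delta\spp(1)$-invariant lines of $V_0$.

If $K_-$ is even, then $\mu$ is not a weight of $\fp_-$, so $\fn_-$ preserves $L$
by \eqref{eq:Q}. If $K_-$ is real, then $\fn_-$ preserves a
$\Delta\spp(1)$-invariant line of $V_0$, which $\SO(2)\subset N(H)_0$ moves to
$L$. Both contradict (P1). So $K_-$ is complex. Its torus normalizes $\fh$ and is
therefore $T_-=S\cdot\SO(2)$.

If $l_-=1$, then $\fn_-=\so(2)$ and $J=\{3,\dots,n\}$. We have $H=H_0C$ with
$C\subset\SO(2)$. The group $C$ normalizes $\fn_+$, so it preserves $L$. Hence
$C\subset\{\pm1\}\subset H_0$, and we get row 37.

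If $l_-\ge3$, use the coordinates of $T_-$. In them $\Delta\spp(1)$ has the root
$e_1-e_2$. The block $Y_-$ involves the index $1$ or $2$, so it is not strongly
orthogonal to this root. Hence $X_-=A(\{1,2\})$ and $Y_-=A(\{1,2,j\})$, up to the
sign of $e_j$. The block $C(J)$ is orthogonal to $Y_-$, so $J$ consists of all
the remaining indices. Changing the sign of $e_j$ preserves $K_+$ and $H$. This is
row 38.

\section{$G=\Spin(7)$ or $\Spin(9)$, $\lambda=(\half,\dots,\half)$}\label{sec:spin}

Here $K_+$ is real. We obtain rows 39 and 40, and three actions with a fixed
point. Since $Z=T$ and $T$ does not normalize $\fh$, the group $K_-$ is even, or
it is real and contains $T$. So all groups are connected. In (S3) we may take
$\gamma=e_1+e_2$, and $\delta=-e_3$ or $-e_3-e_4$ respectively. Let
$\fa\subset\fh$ be the diagonal $\su(2)$.

The nonzero weights of $S$ on $\fg^\C$ have squared lengths $\frac23,2$ for
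$\Spin(7)$ and $\frac34,1,2$ for $\Spin(9)$. The root of $\fa$ has squared length
$\frac23$ and $1$ respectively. For $\Spin(9)$ the weights of squared length
$\frac34$ are the restrictions of the short roots, and have multiplicity one. By
(P2) one of $\fn_\pm$ contains the root space of a short root. It then contains
the coroot, which is not in $\fs$, so it is real. We may assume that it is
$\fn_+$.

If $\fn_+=\fg$, then $\fh$ is $\fg_2$ or $\spin(7)$. It cannot commute with
$\fn_-\not\subset\ft$, so $\fx_-=\fh$. By the list of slices, $K_-=G$ or
$K_-=\Spin(8)\subset\Spin(9)$. This gives $\Sph^8$, $\Sph^{16}$ and $\OP^2$.

Otherwise the list of real slices gives $Y_+=\{\pm\gamma,\pm\delta\}$ for
$\Spin(7)$, and we may assume $Y_+=B(\{1,2\})\cup\{\pm\delta\}$ for $\Spin(9)$. In
both cases $\fa$ is an ideal of $\fh$.

Suppose $K_-$ is real. Then $\fk_-\supset\ft+\fa$, so $\gamma,\delta\in Y_-$, and
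$\fa$ is an ideal of $\fx_-$. Thus $\fn_-$ is $\so(4)$ or $\spp(m)+\spp(1)$, with
$\gamma$ and $\delta$ in different components. Since $Y_-\not\subset Y_+$, we must
have $G=\Spin(9)$ and $Y_-=\{\pm\gamma\}\cup B(\{3,4\})$. This is row 40.

Suppose $K_-$ is even. If $\fa\subset\fn_-$, then $\fn_-=\so(5)$, and its short
roots have squared length $\frac13$ or $\frac12$. There are no such weights, so
$\fn_-$ centralizes $\fa$. For $\Spin(7)$, both $\fn_\pm$ then preserve the
$\fa$-isotypic decomposition $\R^3\oplus\R^4$, contrary to (P1). For $\Spin(9)$,
the centralizer of $\fa$ is $\spp(2)\subset\so(8)$. It has a Cartan subalgebra in
$\fs$, and long roots $\pm(e_1-e_2)$, $\pm(e_3-e_4)$. The algebra $\fk_-$ contains
the root $e_1-e_2$. Both $\fn_+$ and the long roots preserve the subspace $\R^4$
belonging to the indices $3,4$, so by (P1) $\fk_-$ also contains a short root of
$\spp(2)$. Hence $\fn_-=\spp(2)$, which is row 39.

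This proves that the list in theorem \ref{thm:main} is complete.

\section{The converse}\label{sec:conv}

The claim is clear for the actions in the first two items of the theorem, so
consider the tables.

Each row is a group diagram. For a complex $K$ with $l\ge3$, the representation
with extreme weight $\lambda$ is transitive on its unit sphere, with isotropy
group $H$. The folded $\su(2)$ is the principal subalgebra of the algebra of rank
two generated by $\gamma$ and $\delta$. The other folded algebras are the usual
$\fg_2\subset\so(7)$, $\so(5)\subset\su(4)$ and $\spin(7)\subset\so(8)$. For even
$K_-$, the quotient $(K_-)_0/H_0$ has equal rank, so it is simply connected and is
the required sphere. In rows 31 and 33 the center of $G$ meets $(K_-)_0$
trivially. The slices in table \ref{tab:special} are those described in sections
\ref{sec:O}--\ref{sec:spin}. In every row some $l_\pm\ge2$ has $K_\mp$ connected,
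$H$ has corank one, and one of $K_\pm$ has maximal rank. So $M$ is simply
connected and $\chi(M)>0$.

The algebra generated by $\fk_\pm$ has maximal rank, and we check that it is
$\fg$. In tables \ref{tab:inv} and \ref{tab:fold} its roots generate the root
lattice. This suffices, because a closed symmetric subsystem is the intersection
of $R$ with its $\Z$-span \cite[VI.1.7]{Bou}. In table \ref{tab:special} it acts
irreducibly on $V$, so it is $\fg$ or $\fu(n)$. It is not $\fu(n)$, because it
contains a block $\so(3)$ or $\spp(1)$.

It remains to see that $N(H)_0$ normalizes one of $\fk_\pm$. We have
$N(H)_0\subset H_0Z$, which settles all rows with $Z=T$. In rows 34--38, $N(H)_0$
lies in one of $K_\pm$. The other rows with $\lambda$ parallel to a root $\alpha$
are the following. In rows 9, 10 and 13, $\alpha$ lies in one of $Y_\pm$. In row 6
with $n=3$ and row 11 with $n=2$, $\SU(2)_\alpha$ centralizes $\fk_-$. In rows 11
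and 12 with $n=3$, $\SU(2)_\alpha$ does not normalize $\fh$, so $N(H)_0=HT$. Hence
all rows are primitive. \qed

\appendix
\section{Appendix: the result}\label{app}

We write $A[i,j]$ for $A(\{i,\dots,j\})$, and likewise for the other blocks. A bar
changes the sign of the last coordinate of a block, and $c^k$ stands for $k$
entries equal to $c$. Unless restricted further, $n$ ranges as in section
\ref{sec:prelim}. Some rows coincide for small $n$ or under $k\mapsto n+1-k$.

In tables \ref{tab:inv} and \ref{tab:fold} the Lie algebras are
\[
\fh=\lambda^\perp+\fx_++\fx_-,\qquad \fk_\pm=\fh+\fn_\pm .
\]
If $Y$ is not orthogonal to $\lambda$, then $\fk=\fh+\ft+(\text{root spaces of }Y)$
and $X=Y\cap\lambda^\perp$. If $Y_+=\emptyset$, then $\fk_+=\fh+\ft$. If
$Y_-\perp\lambda$ (rows 4, 6, 11, 13), then $\fn_-$ has root system $Y_-$, and
$X_-$ is given by table \ref{tab:blocks}. In table \ref{tab:fold}, $\lambda$ is
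the primitive weight in the direction of $\gamma-\delta$, and $\fn_-$ and $X_-$
are as in section \ref{sec:fold}. All groups are connected, except in row 36 and
for $k>1$ in rows 31 and 33. For example, row 11 is
$\SU(n-1)\times\U(1)\subset\SU(n-1)\times\Sp(1),\ \U(n)$.

The last column names the well-known actions on symmetric spaces and flag
manifolds; see \cite{Ko,GWZ}. These names are not used in the proof. A dagger
marks unnamed diagrams that do not appear in the appendix of \cite{Fr}.

\begin{table}[!ht]\centering\small
\caption{Diagrams with $T$-invariant isotropy algebras}\label{tab:inv}
\begin{tabular}{|r|l|l|l|l|l|}\hline
&$G$&$\lambda$&$Y_+$&$Y_-$&$M$\\\hline
1&$\SU(n)$, $1<k<n$&$e_k$&$A[1,k]$&$A[k,n]$&$\Gr_k(\C^{n+1})$\\
2&$\SU(n)$, $1<k<n$, $n\ge4$&$(1^{k-1},0,(-1)^{n-k})$&$A[1,k]$&$A[k,n]$&$\dagger$ if $2<k<n-1$\\
3&$\SU(n)$, $n\ge4$&$e_1+e_n$&$A[1,n-1]$&$A[2,n]$&$\Gr_2^+(\R^{2n})$\\
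4&$\SU(n)$&$e_{n-1}+e_n$&$A[1,n-1]$&$A[n-1,n]$&$\HP^{n-1}$\\\hline
5&$\Spin(2n+1)$&$(c^{n-1},\half)$, $c=-\half,\frac32$&$A[1,n]$&$B[n,n]$&$\dagger$\\
6&$\Spin(2n+1)$&$(1^{n-1},0)$&$A[1,n]$&$B[n,n]$&$\dagger$\\
7&$\Spin(7)$&$(c,\half,\half)$, $c=-\half,\frac32$&$A[1,3]$&$B[2,3]$&\\
8&$\Spin(2n+1)$, $n=3,4$&$(\half,\dots,\half)$&$B[1,2]$&$B[3,n]$&$\dagger$ if $n=3$\\\hline
9&$\Sp(n)$, $1\le k\le n$&$e_k$&$C[1,k]$&$C[k,n]$&$\Gr_k(\HH^{n+1})$\\
10&$\Sp(n)$, $2\le k\le n$&$(c^{k-1},1,0^{n-k})$, $c=0,2$&$A[1,k]$&$C[k,n]$&$\dagger$ unless $c=k=2$\\
11&$\Sp(n)$&$(1^{n-1},0)$&$A[1,n]$&$C[n,n]$&$\dagger$\\
12&$\Sp(n)$, $n\ge3$&$(1^{n-1},0)$&$A[1,n]$&$\bar A[1,n]$&$\dagger$\\
13&$\Sp(3)$&$e_1$&$C[1,2]$&$C[2,3]$&$\OP^2$\\\hline
14&$\Spin(2n)$&$e_n$&$A[1,n]$&$\bar A[1,n]$&$\SO(2n+1)/\U(n)$\\
15&$\Spin(2n)$&$(1^{n-1},0)$&$A[1,n]$&$\bar A[1,n]$&\\\hline
\end{tabular}
\end{table}

\begin{table}[!ht]\centering\small
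\caption{Diagrams with a folded slice and $\lambda$ not special}\label{tab:fold}
\begin{tabular}{|r|l|c|c|l|l|}\hline
&$G$&Pair&$\fn_-$&$Y_+$&$M$\\\hline
16&$\SU(n)$, $n\ge4$&1&$\su(2)$&$A[3,n]$&$\dagger$\\
17&$\Sp(n)$, $n\ge3$&1&$\su(2)$&$C[3,n]$&\\
18&$\Spin(2n+1)$&2&$\su(2)$&$A[2,n]$&\\
19&$\Sp(n)$, $n\ge3$&3&$\su(2)$&$A[2,n]$&$\dagger$\\
20&$\Sp(n)$&3&$\su(2)$&$C[2,n]$&\\\hline
21&$\SU(3)$&1&$\su(2)$&$A[1,2]$&$\mathsf{G}_2/\SO(4)$\\
22&$\Sp(3)$&1&$\su(2)$&$\bar A[2,3]$&$\dagger$\\
23&$\Sp(3)$&5&$\su(2)$&$A[2,3]$&$\dagger$\\
24&$\Spin(7)$&4&$\su(2)$&$B[1,1]$, $B[1,2]$ or $\bar A[2,3]$&$\dagger$\\
25&$\Spin(7)$&4&$\su(2)$&$\bar A[1,3]$&$\Gr_3^+(\R^9)$\\\hline
26&$\Spin(7)$&4&$\fg_2$&$D[1,3]$&$\Sph^{14}$\\
27&$\Spin(9)$&4&$\fg_2$&$A[1,4]$&$\Gr_2^+(\R^{16})$\\
28&$\SU(5)$&6&$\so(5)$&$A[3,5]$&$\CP^9$\\
29&$\Spin(9)$&6&$\so(5)$&$B[1,2]$&$\dagger$\\
30&$\Spin(10)$&6&$\so(7)$&$A$-block on $e_1,e_2,-e_3,-e_4,e_5$&$\CP^{15}$\\\hline
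31&$\SU(3)$&1&$\su(2)$&$\emptyset$; $H=\ker k\lambda$, $k=1,3$&\\
32&$\Sp(2)$&3&$\su(2)$&$\emptyset$; $H=\ker\lambda$&$\dagger$\\
33&$\Spin(7)$&4&$\fg_2$&$\emptyset$; $H=\ker k\lambda$, $k=1,2$&$\Gr_2^+(\R^9)$, $\CP^7$\\\hline
\end{tabular}
\end{table}

\begin{table}[!ht]\centering\small
\caption{The remaining diagrams; the embeddings are those of sections
\ref{sec:O}--\ref{sec:spin}}\label{tab:special}
\begin{tabular}{|r|l|l|l|}\hline
&$G$&$H$ and the two singular isotropy groups&$M$\\\hline
34&$\SO(N)$, $N\ge5$&$\SO(a)\SO(b)\subset\SO(a+1)\SO(b),\ \SO(a)\SO(b+1)$&$\Gr^+_{a+1}(\R^{N+1})$\\
&&$N=a+b+1$; $a,b\ge2$ not both even&\\
35&$\SO(N)$, $N\ge5$&$\SO(a)\U(b)\subset\SO(a+1)\U(b),\ \SO(a)\U(b+1)$&$\frac{\SO(N+1)}{\SO(a+1)\U(b+1)}$\\
&&$N=a+2b+2$; $a\ge2$, $b\ge0$&\\
36&$\SO(N)$, $N\ge5$&$\Z_2\SO(N-2)\subset\Z_2\SO(N-1),\ \SO(2)\SO(N-2)$&$\CP^{N-1}$\\\hline
37&$\Sp(n)$, $n\ge3$&$\Delta\Sp(1)\Sp(n-2)\subset\SO(2)H,\ \Sp(1)\Sp(n-1)$&$\Gr_2(\C^{2n})$\\
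38&$\Sp(n)$, $n\ge3$&$\Delta\Sp(1)\Sp(n-3)\U(1)\subset\U(3)\Sp(n-3),\ \Sp(1)\Sp(n-2)\U(1)$&$\Gr_3(\C^{2n})$\\\hline
39&$\Spin(9)$&$\Sp(1)^3\subset\Sp(2)\Sp(1),\ \Spin(5)\Spin(4)$&$\mathsf{F}_4/\Sp(3)\Sp(1)$\\
40&$\Spin(9)$&$\Sp(1)^3\subset\Spin(4)\Spin(5),\ \Spin(5)\Spin(4)$&$\dagger$\\\hline
\end{tabular}
\end{table}

\clearpage
\end{document}
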